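# The second variation of Perelman's shrinker entropy by orthogonal projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Cao–Hamilton–Ilmanen and Cao–Zhu formula for the second variation of Perelman's $\nu$-entropy at a compact Ricci shrinker. Earlier proofs compute how the minimizing pair $(f,\tau)$ varies with the metric. This is unnecessary. The unknown terms lie in the space spanned by Hessians and the metric, and invariance of $\nu$ makes the answer orthogonal to that space.

## 1. Introduction

### The theorem

Let $M^n$ be closed and connected. For a metric $g$, a function $f$ and a number $\tau>0$, put

$$dm=(4\pi\tau)^{-n/2}e^{-f}dV,\qquad S=Rc+\nabla^2f-\frac{g}{2\tau},$$

$$\mathcal W=\int_M\big[\tau(R+|\nabla f|^2)+f-n\big]\,dm .$$

We always normalize $f$ so that $\int_M dm=1$. Since $g,m,\tau$ determine $f$, we may write $\mathcal W=\mathcal W(g,m,\tau)$. Perelman's entropies [P] are

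$$\mu(g,\tau)=\inf_m\mathcal W(g,m,\tau),\qquad \nu(g)=\inf_{\tau>0}\mu(g,\tau).$$

A pair $(f,\tau)$ attaining $\nu(g)$ is a *minimizer*. By its definition, $\nu$ is invariant under diffeomorphisms and scaling.

Write $(\cdot,\cdot)=\int_M\langle\cdot,\cdot\rangle\,dm$ and

$$\operatorname{div}_f=e^f\operatorname{div}e^{-f},\qquad \Delta_f=\Delta-\nabla_{\nabla f},\qquad (\operatorname{div}_f^\dagger\omega)_{ij}=-\tfrac12(\nabla_i\omega_j+\nabla_j\omega_i).$$

Let $Rm(h)_{ij}=R_{ikjl}h_{kl}$, with the sign convention $Rm(g)=Rc$. The operators

$$Pu=\Delta_fu+\frac u{2\tau},\qquad Ah=\tfrac12\Delta_fh+Rm(h)+\operatorname{div}_f^\dagger\operatorname{div}_fh$$

act on functions and on symmetric 2-tensors, respectively. Both are symmetric for $(\cdot,\cdot)$.

**Theorem** ([CZ, Theorem 1.1]). *Let $(M,g,f,\tau)$ be a compact shrinker, that is, $S=0$. For every symmetric 2-tensor $h$,*

$$\frac{d^2}{ds^2}\Big|_{s=0}\nu(g+sh)=\tau\,(Nh,h)=\frac{\tau}{(4\pi\tau)^{n/2}}\int_M\langle Nh,h\rangle e^{-f}dV,$$

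*where*

$$Nh=Ah+\tfrac12\nabla^2v_h-\frac{(Rc,h)}{\int_MR\,dm}\,Rc$$

*and $v_h$ is the unique solution of*

$$Pv_h=\operatorname{div}_f\operatorname{div}_fh,\qquad \int_Mv_h\,dm=0 .$$

### Previous proofs

Cao, Hamilton and Ilmanen [CHI] obtained the formula for Einstein metrics. The general formula was stated in [C], with an incorrect coefficient of $Rc$. Cao and Zhu [CZ] corrected and proved it. Hall and Murphy [HM] also derived it, except for that coefficient, which they quote from [CZ]. Tian and Zhu [TZ] treated the case of fixed $\tau$.

All the derivations in [CZ, HM, TZ] linearize the nonlinear Euler–Lagrange equation of the minimizer, as does recent work at fixed scale [LYZ]. The later treatments [K, MR, CZ2] cite [CZ] for the proof, and I know of no simpler proof of the full formula.

The proofs in [CZ, HM] take the following qualitative fact for granted. It was later established by Kröncke [K, Lemma 4.1], following Sun and Wang [SW].

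**Smooth dependence.** *Let $(g,f,\tau)$ be a compact shrinker and $0<\alpha<1$. For small $|s|$, the metric $g_s=g+sh$ has a unique minimizer $(f_s,\tau_s)$. It depends smoothly on $s$ in $C^{2,\alpha}(M)\times\mathbb R$, and $(f_0,\tau_0)=(f,\tau)$.*

### What is new

The theorem is known, and the contribution is its proof. Let

$$E_g=\text{the }L^2\text{-closure of }\{\nabla^2u+cg:\ u\in C^\infty(M),\ c\in\mathbb R\}.$$

This space does not depend on $m$, and it contains the Hessians of all $C^2$ functions. We show that the Hessian of $\nu$ is $\tau A$ followed by orthogonal projection onto $E_g^\perp$. The last two terms of $N$ carry out this projection.

The following computations disappear.

| Task | In [CZ] | Here |
|---|---|---|
| First variation | Vary $\mathcal W$ in $g,f,\tau$ and use two Euler–Lagrange equations | Vary $g$ only |
| The term $\nabla^2v_h$ | Linearize $R$, $\Delta f$ and $\lvert\nabla f\rvert^2$, then reassemble $\operatorname{div}_f\operatorname{div}_fh$ | Pair with $\nabla^2u$ |
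| The coefficient of $Rc$ | Solve for $\dot\tau$ through a chain of integral identities (Lemma 2.4, the longest step) | Pair with $Rc$ |

Section 2 is the whole proof, starting from the same point as [CZ]. It quotes no lemma from that paper and includes the first variation formula. The appendix proves smooth dependence, so the argument does not rely on [K] either. That appendix has no counterpart in [CZ] or [HM].

Several ingredients are known. Fixing the measure is Perelman's idea [P]. Lemma 1(b) is the standard linearization also used in [CZ, HM], and we derive it in the divergence form used by Pali [Pa]. The vanishing of $N$ on $Rc$ and on Lie derivatives was observed after the formula had been obtained [CZ, K, MR, CZ2]. Here we reverse that order and use invariance to derive the formula.

## 2. The proof

A dot denotes the first derivative along a variation with $\dot g=h$.

**Lemma 1.**

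(a) *If $m$ and $\tau$ are held fixed, then $\dot{\mathcal W}=-\tau(S,h)$.*

(b) *At a shrinker, for arbitrary $\dot f$ and $\dot\tau$,*

$$\dot S=-Ah+\nabla^2\big(\dot f-\tfrac12\operatorname{tr}h\big)+\frac{\dot\tau}{2\tau^2}\,g. \tag{1}$$

*In particular, $\dot S+Ah\in E_g$.*

*Proof.* Put $D_k=\nabla_k-\nabla_kf$. The classical variation formulas [B, Theorem 1.174] give

$$\dot\Gamma^k_{ij}=\tfrac12(\nabla_ih_{jk}+\nabla_jh_{ik}-\nabla_kh_{ij}),\qquad \dot R_{ij}=\nabla_k\dot\Gamma^k_{ij}-\tfrac12\nabla_i\nabla_j\operatorname{tr}h .$$

Adding $(\nabla_i\nabla_jf)^{\boldsymbol\cdot}=\nabla_i\nabla_j\dot f-\dot\Gamma^k_{ij}\nabla_kf$, we get

$$(Rc+\nabla^2f)^{\boldsymbol\cdot}_{ij}=D_k\dot\Gamma^k_{ij}+\nabla_i\nabla_j\big(\dot f-\tfrac12\operatorname{tr}h\big). \tag{2}$$

(a) Integration by parts gives

$$\mathcal W=\int_M\big[\tau g^{ij}(Rc+\nabla^2f)_{ij}+f-n\big]dm.$$

Fixing $m$ and $\tau$ forces $\dot f=\frac12\operatorname{tr}h$. The trace of (2) is then a weighted divergence, whose integral vanishes. Hence

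$$\dot{\mathcal W}=\int_M\big[-\tau\langle h,Rc+\nabla^2f\rangle+\tfrac12\operatorname{tr}h\big]dm=-\tau(S,h).$$

(b) The Ricci identity and $S=0$ give

$$D_k\nabla_ih_{jk}-\nabla_iD_kh_{jk}=(Rc+\nabla^2f)_{ik}h_{jk}-Rm(h)_{ij}=\frac{h_{ij}}{2\tau}-Rm(h)_{ij}.$$

Symmetrize in $i,j$ and subtract $\frac12D_k\nabla_kh=\frac12\Delta_fh$. The result is $D_k\dot\Gamma^k=h/(2\tau)-Ah$. Substituting this in (2) gives (1). ∎

**Lemma 2.** *For any metric $g$ and any minimizer $(f,\tau)$ for $g$, we have $S\perp E_g$.*

*Proof.* Let $\varphi_t$ be the flow of $\frac12\nabla u$ and put $g_t=e^{ct}\varphi_t^*g$, so that $\dot g=\nabla^2u+cg$. By invariance,

$$\mathcal W(g_t,m,\tau)\ge\nu(g_t)=\nu(g)=\mathcal W(g,m,\tau).$$

The left side therefore has derivative zero at $t=0$. By Lemma 1(a), $(S,\nabla^2u+cg)=0$. ∎

**Lemma 3.** *At a shrinker, $P$ is invertible and $\int_MR\,dm>0$, so $N$ is well defined. Moreover,*

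$$Nh-Ah\in E_g\qquad\text{and}\qquad Nh\perp E_g .$$

*Proof.* **Two standard identities.** Bochner's identity $\operatorname{div}\nabla^2u=d\Delta u+Rc(\nabla u,\cdot)$ and $S=0$ give

$$\operatorname{div}_f\nabla^2u=dPu,\qquad\text{hence}\qquad(\nabla^2v,\nabla^2u)=(Pv,\Delta_fu). \tag{3}$$

The trace of $S=0$ says that $R+\Delta f$ is constant. Its divergence therefore reads $\operatorname{div}Rc=dR-Rc(\nabla f,\cdot)$. Since $dR=2\operatorname{div}Rc$, we obtain

$$\operatorname{div}_fRc=0,\qquad\text{hence}\qquad (Rc,\nabla^2u)=0. \tag{4}$$

**$N$ is well defined.** If $Pv=0$, then $\nabla^2v=0$ by (3). So $v$ is constant, and $Pv=0$ forces $v=0$. Thus the self-adjoint elliptic operator $P$ is invertible. Integrating $Pv_h=\operatorname{div}_f\operatorname{div}_fh$ shows that $\int_M v_h\,dm=0$. By (4),

$$\int_MR\,dm=(Rc,g)=2\tau(Rc,Rc). \tag{5}$$

This is positive because $Rc\ge g/(2\tau)$ at a maximum of $f$.

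**The action of $A$ on $E_g$.** Pulling back a shrinker by the flow of $\frac12\nabla u$ preserves $S=0$. This variation has $h=\nabla^2u$, $\dot f=\frac12\langle\nabla f,\nabla u\rangle$ and $\dot\tau=0$. Scaling also preserves $S=0$, and has $h=g$, $\dot f=0$ and $\dot\tau=\tau$. In these two cases (1) reads

$$A\nabla^2u=-\tfrac12\nabla^2\Delta_fu,\qquad Ag=\frac g{2\tau}. \tag{6}$$

Apply $\operatorname{div}_f$ to $S=0$ and use (3) and (4). This shows that

$$\Delta_ff+f/\tau\ \text{ is constant}. \tag{7}$$

By (6) and (7), both $\nabla^2f$ and $g$ satisfy $Ak=k/(2\tau)$. Hence so does $Rc=g/(2\tau)-\nabla^2f$:

$$A(Rc)=\frac{Rc}{2\tau}. \tag{8}$$

**Orthogonality.** Since $S=0$, the Hessians and $Rc$ span a dense subspace of $E_g$. In particular $Nh-Ah\in E_g$. By the symmetry of $A$, together with (3), (4) and (6),

$$(Nh,\nabla^2u)=-\tfrac12(h,\nabla^2\Delta_fu)+\tfrac12(Pv_h,\Delta_fu)=\tfrac12\big(Pv_h-\operatorname{div}_f\operatorname{div}_fh,\ \Delta_fu\big)=0 .$$

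Likewise, by (4), (5) and (8),

$$(Nh,Rc)=\frac{(h,Rc)}{2\tau}-\frac{(Rc,h)}{2\tau(Rc,Rc)}\,(Rc,Rc)=0 .$$

Therefore $Nh\perp E_g$. ∎

**Proof of the Theorem.** Let a subscript $s$ refer to $g_s=g+sh$ and its minimizer. The function $t\mapsto\mathcal W(g_t,m_s,\tau_s)-\nu(g_t)$ is nonnegative and vanishes at $t=s$. So Lemma 1(a) gives the first identity below, and Lemma 2 gives the second:

$$\frac d{ds}\nu(g_s)=-\tau_s(S_s,h)_s,\qquad (S_s,\nabla_s^2u+cg_s)_s=0 .$$

Differentiate both at $s=0$. Since $S_0=0$, only the derivative of $S_s$ contributes:

$$\frac{d^2}{ds^2}\Big|_{s=0}\nu(g_s)=-\tau(\dot S,h),\qquad \dot S\perp E_g .$$

By Lemmas 1(b) and 3, the tensor $\dot S+Nh$ lies in $E_g$ and is orthogonal to $E_g$. Hence $\dot S=-Nh$, which proves the formula. ∎

## 3. Two by-products

**The variation of $\tau$.** Insert $\dot S=-Nh$ in (1), cancel $Ah$, and write $Rc=g/(2\tau)-\nabla^2f$. Integrating the trace against $dV$ removes all the Hessians and leaves

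$$\dot\tau=\tau\,\frac{(Rc,h)}{\int_MR\,dm}.$$

Thus the main lemma of [CZ], Lemma 2.4, follows from the proof without being used in it.

**The stability criterion.** On $\ker\operatorname{div}_f$, the operator $A$ equals $\mathcal L_f=\frac12\Delta_f+Rm$. By (4) and (8), $\mathcal L_fRc=Rc/(2\tau)$. On $\ker\operatorname{div}_f\cap Rc^\perp$ we have $N=\mathcal L_f$, so linear stability forces $\mathcal L_f\le0$ there. This is [CZ, Theorem 1.3], obtained without commuting derivatives in $\Delta Rc$.

## Appendix. Smooth dependence of the minimizer

We follow the strategy of [SW, K]: compactness, then the implicit function theorem. We use Lemmas 2 and 3 and identities (3)–(8), none of which relies on smooth dependence. We also use two standard facts about an arbitrary closed Riemannian manifold.

* **(F1)** If $R>0$, then $\nu$ is attained by a smooth pair [Ch1, Lemmas 6.23, 6.24 and Corollary 6.34]. Every minimizer satisfies the Euler–Lagrange equation
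$$\tau(2\Delta f-|\nabla f|^2+R)+f=n+\nu. \tag{9}$$
* **(F2)** The function $\mu(g,\sigma)$ is negative for small $\sigma>0$ and tends to $0$ as $\sigma\to0$. See [P, §3.1], with details in [Ch3, Chapter 17].

Let $(g,f,\tau)$ be the shrinker. The trace of (8) is $\Delta_fR-R/\tau=-2|Rc|^2$. By (5) and the strong maximum principle, $R>0$. Hence, for small $|s|$, the curvature $R_s$ has a uniform positive lower bound and $g_s$ has minimizers. Let $(f_s,\tau_s)$ be any one of them. The constants below are independent of $s$ and of this choice.

**Step 1: $(f_0,\tau_0)=(f,\tau)$.** This argument also appears in [MR, §2]. The tensor

$$S_0=S_0-S=\nabla^2(f_0-f)+\Big(\frac1{2\tau}-\frac1{2\tau_0}\Big)g$$

lies in $E_g$, so it vanishes by Lemma 2. Integrating its trace against $dV$ gives $\tau_0=\tau$. Then $f_0-f$ is harmonic, hence constant, hence zero by the normalization.

**Step 2: bounds on $\tau_s$.** The relation $(S_s,g_s)_s=0$ reads

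$$\frac n{2\tau_s}=\int_M(R_s+|df_s|_{g_s}^2)\,dm_s\ge\min R_s,$$

which bounds $\tau_s$ above.

For the lower bound, keep $m_s$ and replace $g_s$ by $g$. This changes $f_s$ to $\tilde f_s=f_s+\log(dV_g/dV_{g_s})$, a change of size $O(|s|)$ in $C^1$. Since $R_s$ is uniformly positive, there is a constant $K$ such that

$$R+|d\tilde f_s|_g^2\le(1+K|s|)\big(R_s+|df_s|^2_{g_s}\big).$$

Put $\sigma_s=\tau_s/(1+K|s|)$. Replacing $\tau_s$ by $\sigma_s$ adds only a constant of size $O(|s|)$ to $\tilde f_s$. Hence

$$\nu(g)\le\mu(g,\sigma_s)\le\mathcal W(g,m_s,\sigma_s)\le\nu(g_s)+O(|s|).$$

On the other hand, $\nu(g_s)\le\mathcal W(g_s,m,\tau)=\nu(g)+O(|s|)$ by Step 1. So both $\nu(g_s)$ and $\mu(g,\sigma_s)$ tend to $\nu(g)$. By (F2), $\nu(g)<0$ and therefore $\sigma_s$ stays away from $0$. So does $\tau_s$.

**Step 3: convergence.** In this step we compute in the metric $g_s$. Put $G=\max|\nabla f_s|$. The normalization and Step 2 force $f_s$ to take a bounded value somewhere, so $|f_s|\le C(1+G)$.

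At a maximum point of $|\nabla f_s|^2$, the gradient of (9) gives $2\nabla\Delta f_s=-\nabla R_s-\nabla f_s/\tau_s$. At that point Bochner's formula yields

$$0\ge\tfrac12\Delta|\nabla f_s|^2\ge|\nabla^2f_s|^2-C(1+G)^2 .$$

Equation (9) at the same point now gives $G^2\le C(1+G)$.

Thus $f_s$ is bounded in $C^1$, and elliptic estimates for (9) bound it in every $C^k$. Since $\nu(g_s)\to\nu(g)$, every subsequential limit of $(f_s,\tau_s)$ as $s\to0$ is a minimizer for $g$. By Step 1, $(f_s,\tau_s)\to(f,\tau)$ smoothly.

**Step 4: the implicit function theorem.** Computing in $g_s$, define

$$\Phi(s,\phi,\sigma)=\Big(\sigma(2\Delta\phi-|\nabla\phi|^2+R_s)+\phi,\ \int_M\big(R_s+\Delta\phi-\tfrac n{2\sigma}\big)e^{-\phi}dV_{g_s}\Big).$$

This is a smooth map from an open subset of $\mathbb R\times C^{2,\alpha}\times\mathbb R$ to $C^{0,\alpha}\times\mathbb R$. By (9) and Lemma 2, it vanishes at $(s,\phi_s,\tau_s)$, where $\phi_s=f_s-n-\nu(g_s)$.

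Up to a positive factor in the second component, its derivative in $(\phi,\sigma)$ at $(0,\phi_0,\tau)$ is

$$(u,\eta)\mapsto\Big(2\tau Pu-\frac\eta\tau\phi_0,\ \big(\nabla^2u+\tfrac{\eta}{2\tau^2}g,\ g\big)\Big).$$

By (7), there is a constant $b$ with $P(f+b)=-\phi_0/(2\tau)$. The substitution $u=w-\eta(f+b)/\tau$ makes the derivative triangular:

$$(w,\eta)\mapsto\Big(2\tau Pw,\ (\nabla^2w,g)+\frac\eta\tau\int_MR\,dm\Big).$$

This map is invertible by Lemma 3. So the zeros of $\Phi$ near $(0,\phi_0,\tau)$ form a single smooth curve parametrized by $s$. By Step 3, for small $|s|$ every minimizer gives a point on this curve. Finally, the normalization recovers $f_s$ smoothly from $(s,\phi_s,\tau_s)$. This proves uniqueness and smooth dependence. ∎
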